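\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\etab}{\boldsymbol{\eta}}
\newcommand{\omb}{\boldsymbol{\omega}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rthree}{\mathbb{R}^3}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Cy}{\mathcal{C}_y}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Cc}{\mathrm{C}^{\infty}_{c}(\mathbb{R}^3)}
\newcommand{\Hess}{\mathrm{Hess}}

\title{\textbf{Necessary and sufficient conditions for solving the homogeneous Boltzmann equation for Maxwellian molecules}}
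\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles existence and uniqueness of weak solutions of the spatially homogeneous Boltzmann equation for Maxwellian molecules, for every angular kernel $b$ and every initial probability measure $\mu_0$ on $\rthree$. If $\int_0^1 x^2(1-x^2)b(x)\ud x$ is finite, a solution exists on $[0,T]$ if and only if $\mu_0$ integrates an explicit weight depending on $b$ and $T$. The solution is then unique, with no assumption on its moments, and is the limit of the cutoff approximations. When the condition on $\mu_0$ fails, all the mass of these approximations escapes to infinity. If the angular integral diverges, the Maxwellian equilibria are the only solutions. For $b(x)=b_0|x|^{-1-\nu}$, $0<\nu<2$, the weight is of order $|\vb|^{\nu}(\log|\vb|)^{-3/4}\exp\{2\sqrt{b_0T\log|\vb|}\}$, so that solutions can break down at any prescribed time.
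\end{abstract}

\noindent{\small\textbf{Keywords}: Boltzmann equation; infinite energy; lifespan; Maxwellian molecules; subordinator; uniqueness; very weak cutoff}

\section{Introduction and main results}

The subject of this paper is the Cauchy problem for the equation
\begin{equation}\label{eq:boltzmann}
\frac{\partial}{\partial t}f(\vb,t)=\int_{\rthree}\int_{S^2}[f(\vb_*,t)f(\wb_*,t)-f(\vb,t)f(\wb,t)]\,
b\Big(\frac{\wb-\vb}{|\wb-\vb|}\cdot\omb\Big)u_{S^2}(\ud\omb)\ud\wb ,
\end{equation}
which describes a spatially homogeneous gas of \emph{Maxwellian molecules}. Here $u_{S^2}$ is the uniform probability measure (p.m.) on the unit sphere, and
\[
\vb_*:=\vb+[(\wb-\vb)\cdot\omb]\omb,\qquad \wb_*:=\wb-[(\wb-\vb)\cdot\omb]\omb .
\]
The \emph{kernel} $b:[-1,1]\to[0,+\infty]$ is even and measurable, and the \emph{initial datum} $\mu_0$ is a Borel p.m. on $\rthree$. Nothing else is assumed. The aim is to find all the triples $(b,\mu_0,T)$ for which the problem has a solution on $[0,T]$, and to decide whether that solution is unique.

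For summable $b$, every datum has a unique global solution, given by Wild's series \cite{wil}. Physical kernels are singular at $x=0$, that of Maxwell being of order $|x|^{-3/2}$, and the singularity has to be compensated by some decay of $\mu_0$. Dolera \cite[Theorem 5]{dol} treats data of finite energy under the \emph{very weak cutoff} $\int_0^1x^2b(x)\ud x<+\infty$. He shows that a subsequence of Arkeryd's cutoff approximations \cite{ark} converges to a global weak solution which conserves momentum and energy. For uniqueness among solutions of finite energy, see \cite{ta,tovil} and, for strong singularities, \cite{fogu,morimoto}.

Data of infinite energy were studied by Cannone and Karch \cite{caka}, whose hypothesis on the kernel was weakened by Morimoto \cite{morimoto}. Their results give a global solution whenever
\begin{equation}\label{eq:known}
\int_0^1x^{\alpha}b(x)\ud x<+\infty\quad\text{and}\quad
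\sup_{\xib\ne\mathbf 0}\frac{|1-\hat\mu_0(\xib)|}{|\xib|^{\alpha}}<+\infty
\quad\text{for some }\alpha\in(0,2],
\end{equation}
together with uniqueness in a class defined by a bound of the same type. Here $\hat\chi(\xib):=\int e^{i\xib\cdot\vb}\chi(\ud\vb)$. This theory was restated in terms of moments in \cite{mwy1,mwy2,cmwy}, and it is also the setting of the recent work \cite{tuwa} on Debye--Yukawa kernels. All these conditions are only sufficient. For a kernel of order $|x|^{-1-\nu}$ they require a moment of order larger than $\nu$, and the solutions they produce are global.

The condition given below is necessary as well as sufficient. It depends on the length of the time interval, and in this way reveals that (\ref{eq:boltzmann}) has solutions with a finite lifespan. This contrasts with the cutoff case, where the mass of a solution of infinite energy escapes only as $t\to+\infty$ \cite{cgr}. Uniqueness is obtained among all weakly continuous families of p.m.'s that solve the equation in the sense of distributions. The situation resembles Widder's theory of the heat equation \cite{wid}, in which positivity alone forces the growth condition needed for uniqueness.

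Subsection \ref{sect:weak} defines weak solutions. Subsection \ref{sect:grad} introduces the cutoff approximations and the weight. The theorems are stated in Subsection \ref{sect:main} and proved in Section \ref{sect:proofs}.

\subsection{Weak form of the equation}\label{sect:weak}

For $y\in[0,1]$ and $\zb\in\rthree$, put
\[
\hb_y(\zb):=y\zb+\sqrt{y(1-y)}\,|\zb|\,\eb ,
\]
where $\eb$ is a unit vector orthogonal to $\zb$, and let $\langle\cdot\rangle$ denote the uniform average over $\eb$. If $x$ is the argument of $b$ in (\ref{eq:boltzmann}) and $y=x^2$, then $\vb_*=\vb+\hb$ and $\wb_*=\wb-\hb$ with $\hb=\hb_y(\wb-\vb)$. For a continuous function $\psi$ and a p.m. $\chi$, set
\begin{align*}
\Delta_y\psi(\vb,\wb)&:=\tfrac12\big\langle\psi(\vb+\hb)+\psi(\wb-\hb)-\psi(\vb)-\psi(\wb)\big\rangle,\\
\Cy[\chi](\psi)&:=\iint\Delta_y\psi(\vb,\wb)\chi(\ud\vb)\chi(\ud\wb),
\end{align*}
provided that the integral exists. The function $\Delta_y\psi$ is continuous in $(y,\vb,\wb)$. Moreover $\Delta_y=\Delta_{1-y}$, because replacing $(y,\eb)$ with $(1-y,-\eb)$ exchanges $\vb_*$ and $\wb_*$. Let then $\beta$ be the measure on $(0,1/2]$ which is the image of $b(x)\ud x$, $0<x<1$, under $x\mapsto x^2\wedge(1-x^2)$. For summable $b$, the usual weak form of (\ref{eq:boltzmann}) is
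\begin{equation}\label{eq:weak}
\frac{\ud}{\ud t}\int\psi\,\ud\mu_t=\int\Cy[\mu_t](\psi)\beta(\ud y).
\end{equation}
The strength of the singularity is measured by
\[
m:=\int y\,\beta(\ud y),
\]
which is finite exactly when $\int_0^1x^2(1-x^2)b(x)\ud x$ is finite. In particular, $m<+\infty$ under the very weak cutoff.

The next lemma collects standard properties of $\Delta_y$, the last of which is Bobylev's identity \cite{bob}. Functions may be complex-valued, $e_{\xib}(\vb):=e^{i\xib\cdot\vb}$, and $\|\Hess\,\psi\|$ is the supremum of $|\ab^t\Hess\,\psi(\vb)\ab|$ over $\vb\in\rthree$ and $\ab\in S^2$.

\begin{lm}\label{lm:basic}
Let $\psi$ be smooth with bounded Hessian, let $\chi$ be a p.m., and let $y\in(0,1/2]$.
\begin{enumerate}
\item[a)] $|\Delta_y\psi(\vb,\wb)|\le\min\{2\|\psi\|_\infty,\ \|\Hess\,\psi\|\,y|\vb-\wb|^2\}$. For bounded $\psi$, it follows that
\begin{equation}\label{eq:Cbound}
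|\Cy[\chi](\psi)|\le C_\psi\int(1\wedge y|\vb|^2)\chi(\ud\vb),\qquad C_\psi:=8\|\psi\|_\infty+4\|\Hess\,\psi\| .
\end{equation}
\item[b)] Let $\zeta\in\Cc$ equal $1$ on the unit ball, and put $\psi_R(\vb):=\psi(\vb)\zeta(\vb/R)$ for $R\ge1$. Then $\sup_R\|\Hess\,\psi_R\|<+\infty$ and, with $C$ independent of $R$ and $y$,
\[
|\Delta_y(\psi-\psi_R)(\vb,\wb)|\le Cy|\vb-\wb|^2\,\mathbf 1\{|\vb|^2+|\wb|^2>R^2\}.
\]
\item[c)] The vectors $\xib_-:=\hb_y(\xib)$ and $\xib_+:=\xib-\xib_-$ are orthogonal, with $|\xib_-|^2=y|\xib|^2$ and $|\xib_+|^2=(1-y)|\xib|^2$, and
\begin{equation}\label{eq:bobylev}
\Cy[\chi](e_{\xib})=\langle\hat\chi(\xib_+)\hat\chi(\xib_-)\rangle-\hat\chi(\xib).
\end{equation}
\end{enumerate}
\end{lm}

From now on, fix summable kernels $b_n$ which increase pointwise to $b$, for instance $b_n=b\wedge n$. The corresponding objects are denoted by $\beta_n$ and $m_n$.

\begin{defin}[Weak solution]\label{defin:solution}
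Let $0<T<+\infty$. A \emph{weak solution on $[0,T]$} with datum $\mu_0$ is a weakly continuous family $\{\mu_t\}_{0\le t\le T}$ of p.m.'s on $\rthree$ such that, for all $\psi\in\Cc$ and $t\in[0,T]$,
\begin{equation}\label{eq:def}
\int\psi\,\ud\mu_t-\int\psi\,\ud\mu_0=\lim_{n\to\infty}\int_0^t\!\!\int\Cy[\mu_\tau](\psi)\beta_n(\ud y)\ud\tau .
\end{equation}
\end{defin}

This definition is meaningful for every kernel. It requires neither moments nor absolute convergence of the collision integral. By dominated convergence, it is met whenever the integrated form of (\ref{eq:weak}) holds with an absolutely convergent integral in $(\tau,y)$. When $m<+\infty$, Lemma \ref{lm:apriori} gives the converse, so the choice of $\{b_n\}$ is immaterial. The solutions of \cite[Definition 2]{dol} are also included, as explained after that lemma.

\subsection{The Grad cutoff case}\label{sect:grad}

The following classical fact will be used (see \cite{wil} and \cite[Theorem 4]{dol}). For every p.m. $\mu_0$ and every $n$, there is a weakly continuous family $\{\mu^n_t\}_{t\ge0}$ of p.m.'s which starts from $\mu_0$ and satisfies (\ref{eq:weak}), with $\beta_n$ in place of $\beta$, for all bounded continuous $\psi$.

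These \emph{cutoff approximations} will be compared with a linear evolution. Let $B_n$ be the total mass of $\beta_n$ and, for bounded Borel functions $g$ on $[0,+\infty)$, put
\[
J_ng(s):=\int[g(ys)+g((1-y)s)]\beta_n(\ud y),\qquad P^n_t:=e^{-B_nt}\sum_{k\ge0}\frac{t^k}{k!}J_n^k .
\]
Define a measure $\Pi$ on $(0,+\infty)$ by
\begin{equation}\label{eq:Pi}
\int\phi\,\ud\Pi:=\int\big[y\,\phi(-\log y)+(1-y)\,\phi(-\log(1-y))\big]\beta(\ud y),
\end{equation}
and define $\Pi_n$ in the same way from $\beta_n$. Then $\Pi_n$ has mass $B_n$ and $J_ng(s)=\int e^zg(se^{-z})\Pi_n(\ud z)$. Hence
\[
P^n_tg(s)=\E\big[e^{\sigma^n_t}g(se^{-\sigma^n_t})\big],
\]
where $\sigma^n$ is the compound Poisson process with L\'evy measure $\Pi_n$. The same formulas define $P^n_tg$ for every Borel $g\ge0$.

Assume for the rest of this subsection that $m<+\infty$. Since $\int(1-e^{-z})\Pi(\ud z)\le2m$, there is a driftless subordinator $\sigma$ with L\'evy measure $\Pi$. In terms of $b$, its law is given by
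\begin{equation}\label{eq:laplace}
\E[e^{-q\sigma_t}]=\exp\Big\{-t\int_0^1\big[1-x^{2+2q}-(1-x^2)^{1+q}\big]b(x)\ud x\Big\}\qquad(q\ge0).
\end{equation}
Put $P_tg(s):=\E[e^{\sigma_t}g(se^{-\sigma_t})]\in[0,+\infty]$. The \emph{weight} is obtained from $g(s)=1\wedge s$:
\begin{equation}\label{eq:weight}
W_t(s):=\E\big[e^{\sigma_t}\wedge s\big],\qquad M(t):=\int W_t(|\vb|^2)\mu_0(\ud\vb).
\end{equation}
The process $\sigma$ is Bertoin's tagged-fragment subordinator \cite{ber} for the fragmentation in which a mass splits into the proportions $y$ and $1-y$ at rate $\beta(\ud y)$. For summable $b$, the fragments are the squares of the coefficients $\pi_j$ in the probabilistic representation of \cite{dore,dol}, and $W_t(s)=\E\sum_j(1\wedge\pi_j^2s)$. The proofs do not rely on this interpretation.

Let $\G$ be the class of continuous, concave, non-decreasing functions $g$ on $[0,+\infty)$ with $g(0)=0$. Each $g\in\G$ is subadditive and satisfies
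\begin{equation}\label{eq:concave}
g(\theta s)\ge\theta g(s)\quad(0\le\theta\le1),\qquad g(|\vb\pm\wb|^2)\le2g(|\vb|^2)+2g(|\wb|^2).
\end{equation}
In particular $z\mapsto e^zg(se^{-z})$ is non-decreasing, so $P_tg$ is non-decreasing in $t$ and in the kernel. By adding independent processes with L\'evy measures $\Pi_{n+1}-\Pi_n$, one can arrange that $\sigma^n_t\uparrow\sigma_t$. Therefore
\begin{equation}\label{eq:monotone}
P^n_tg\uparrow P_tg\qquad(g\in\G).
\end{equation}
Note also that $W_t\in\G$ and $W_t(s)\le s$.

\subsection{Main results}\label{sect:main}

Weak convergence is denoted by $\Rightarrow$, and $Q_R(\chi):=\sup_{\ab\in\rthree}\chi\{\vb:|\vb-\ab|\le R\}$ is the concentration function of $\chi$.

\begin{thm}\label{thm:main}
Let $\int_0^1x^2(1-x^2)b(x)\ud x<+\infty$, let $\mu_0$ be any p.m. on $\rthree$, and let $0<T<+\infty$.
\begin{enumerate}
\item[i)] A weak solution on $[0,T]$ with datum $\mu_0$ exists if and only if $M(T)<+\infty$.
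\item[ii)] If $M(T)<+\infty$, the solution is unique, and $\mu^n_t\Rightarrow\mu_t$ along the whole sequence for every $t\in[0,T]$. The energy $\int|\vb|^2\mu_t(\ud\vb)\in[0,+\infty]$ is constant and, if it is finite, the momentum is constant too.
\item[iii)] If $M(T)=+\infty$, then $\lim_nQ_R(\mu^n_T)=0$ for every $R>0$. If in addition $M(t)<+\infty$ for all $t<T$, then also $\lim_{t\uparrow T}Q_R(\mu_t)=0$.
\end{enumerate}
\end{thm}

The next statement covers all the remaining kernels. A \emph{Maxwellian} is a Gaussian law whose covariance matrix is a multiple of the identity, point masses included.

\begin{thm}\label{thm:rigid}
Let $\int_0^1x^2(1-x^2)b(x)\ud x=+\infty$ and $0<T<+\infty$. A weak solution on $[0,T]$ with datum $\mu_0$ exists if and only if $\mu_0$ is a Maxwellian. In that case the only solution is $\mu_t\equiv\mu_0$.
\end{thm}

In Theorem \ref{thm:main}, the \emph{lifespan} of $\mu_0$ is thus $T^*:=\sup\{t\ge0:M(t)<+\infty\}$. Since $W_t(s)\le s$, data of finite energy have $T^*=+\infty$. Under the very weak cutoff their solution is the one constructed in \cite{dol}, so it has the further properties proved there. Under (\ref{eq:known}) one has $\int(1\wedge s|\vb|^2)\mu_0(\ud\vb)\le Cs^{\alpha/2}$, whence $M(t)\le C\,\E[e^{(1-\alpha/2)\sigma_t}]<+\infty$ and again $T^*=+\infty$. In the opposite direction, $\sup_sW_t(s)=\exp\{t\int_0^1b(x)\ud x\}$. Hence the summable kernels are the only ones for which every datum has a solution.

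For the usual singularities the criterion can be made explicit. Below, $\sim$ means that the ratio tends to $1$, and $\sup\emptyset:=0$.

\begin{thm}\label{thm:explicit}
Let $b$ be summable on $[\delta,1]$ for every $\delta>0$, and let $b_0>0$ and $0<\nu<2$.
\begin{enumerate}
\item[i)] If $\int_0^1x^\nu|b(x)-b_0x^{-1-\nu}|\ud x<+\infty$, a weak solution on $[0,T]$ exists if and only if
\begin{equation}\label{eq:power}
\int_{|\vb|\ge3}\frac{|\vb|^\nu}{(\log|\vb|)^{3/4}}\exp\Big\{2\sqrt{b_0T\log|\vb|}\Big\}\mu_0(\ud\vb)<+\infty .
\end{equation}
\item[ii)] If $b(x)\sim b_0x^{-1-\nu}$ as $x\downarrow0$, then
\[
T^*=\sup\Big\{t>0:\int_{|\vb|\ge3}|\vb|^\nu\exp\Big\{2\sqrt{b_0t\log|\vb|}\Big\}\mu_0(\ud\vb)<+\infty\Big\}.
\]
\item[iii)] If $b(x)\sim b_0x^{-1}|\log x|^p$ as $x\downarrow0$, with $p\ge0$, then
\[
T^*=\sup\Big\{t>0:\int_{|\vb|\ge3}\exp\Big\{\tfrac{p+2}{p+1}\big[\Gamma(p+2)\,b_0t\,(\log|\vb|)^{p+1}\big]^{\frac1{p+2}}\Big\}\mu_0(\ud\vb)<+\infty\Big\}.
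\]
\item[iv)] If $b(x)\sim b_0x^{-3}|\log x|^{-1-p}$ as $x\downarrow0$, with $p>0$, then $T^*=+\infty$ when the integral $\int_{|\vb|\ge3}|\vb|^2(\log|\vb|)^{-p}\mu_0(\ud\vb)$ is finite, and $T^*=0$ otherwise.
\end{enumerate}
\end{thm}

Maxwell's singularity corresponds to $\nu=1/2$, and iii) covers the Debye--Yukawa kernels. In case i), a finite moment of order $\nu$ does not ensure even local existence. To see a breakdown in that case, fix $\tau>0$ and $q\in\mathbb R$, and let $\mu_0$ have a smooth density which, for large $|\vb|$, is proportional to
\[
|\vb|^{-3-\nu}(\log|\vb|)^{-q}\exp\Big\{-2\sqrt{b_0\tau\log|\vb|}\Big\}.
\]
By (\ref{eq:power}), $T^*=\tau$. If $q\le1/4$, all the mass leaves every ball as $t\uparrow\tau$. If $q>1/4$, the solution is still a p.m. at time $\tau$, but it cannot be continued, and the cutoff approximations tend vaguely to zero at every later time.

\section{Proofs}\label{sect:proofs}

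The main step is Lemma \ref{lm:lower}, by which the tails of every weak solution grow at least as fast as the semigroup $P_t$ prescribes. It yields both uniqueness and the necessity of $M(T)<+\infty$. Existence follows from a matching upper bound for the cutoff approximations.

\subsection{Proof of Lemma \ref{lm:basic}}

Put $\zb:=\wb-\vb$ and $\kb:=\hb/\sqrt y=\sqrt y\,\zb+\sqrt{1-y}\,|\zb|\eb$. Then $|\kb|=|\zb|$ and $\langle\hb\rangle=y\zb$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{split}
\frac{\Delta_y\psi(\vb,\wb)}y={}&\frac12[\nabla\psi(\vb)-\nabla\psi(\wb)]\cdot\zb\\
&+\frac12\int_0^1(1-s)\big\langle\kb^t[\Hess\,\psi(\vb+s\hb)+\Hess\,\psi(\wb-s\hb)]\kb\big\rangle\ud s .
\end{split}
\end{equation}
Each of the two terms has modulus at most $\frac12\|\Hess\,\psi\||\zb|^2$. This proves the first bound in a), and (\ref{eq:Cbound}) follows by (\ref{eq:concave}).

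In b), the Hessians are uniformly bounded because $\psi$ grows at most quadratically and $\nabla\psi$ at most linearly. If $|\vb|^2+|\wb|^2\le R^2$, conservation of energy places all four velocities in the ball of radius $R$, where $\psi=\psi_R$. Otherwise, apply a).

In c), the geometric statements are immediate. Furthermore,
\[
\langle e^{i\xib\cdot\hb_y(\zb)}\rangle=e^{iy\xib\cdot\zb}\frac1{2\pi}\int_0^{2\pi}e^{i\sqrt{y(1-y)}|\xib\times\zb|\cos\theta}\ud\theta
\]
is symmetric in $\xib$ and $\zb$. Hence $\langle e_{\xib}(\vb+\hb)\rangle=\langle e^{i\xib_+\cdot\vb}e^{i\xib_-\cdot\wb}\rangle$. The term $\langle e_{\xib}(\wb-\hb)\rangle$ is obtained by exchanging $\vb$ and $\wb$, and integration gives (\ref{eq:bobylev}). \hfill$\square$

\subsection{Some preparatory results}

The first lemma is a comparison principle for the linear evolution.

\begin{lm}\label{lm:comparison}
Let $D_t(s)$ and $S_t(s)$ be non-negative Borel functions of $(t,s)\in[0,T]\times[0,\lambda]$, with $D$ bounded. If
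\[
e^{B_nt}D_t\le D_0+\int_0^te^{B_n\tau}(J_nD_\tau+S_\tau)\ud\tau
\]
on this set, then $D_t\le P^n_tD_0+\int_0^tP^n_{t-\tau}S_\tau\ud\tau$. The same holds with both inequalities reversed.
\end{lm}

\begin{proof}
The operator $J_n$ acts on functions on $[0,\lambda]$ and preserves order, so the hypothesis can be iterated. After $k$ steps, the term which still contains $D_\tau$ under the integrals is at most $e^{B_nT}(2B_nT)^k\sup D/k!$, which tends to zero. The other terms increase to $e^{B_nt}$ times the stated bound.
\end{proof}

The second lemma shows that, on radial test functions, the collision operator is linear up to an error of product form. No symmetry of $\chi$ is needed.

\begin{lm}\label{lm:linear}
Let $g\in\G$ be such that $\vb\mapsto1-g(|\vb|^2)$ is a Schwartz function. There is a constant $c=c(g)$ with the following property. For every p.m. $\chi$, the function $U(\lambda):=\int g(\lambda|\vb|^2)\chi(\ud\vb)$ satisfies, for all $\lambda>0$ and $y\in(0,1/2]$,
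\begin{equation}\label{eq:linear}
\Big|\Cy[\chi]\big(g(\lambda|\cdot|^2)\big)-\big[U(y\lambda)+U((1-y)\lambda)-U(\lambda)\big]\Big|\le c\,U(\lambda)U(y\lambda).
\end{equation}
In particular,
\begin{equation}\label{eq:linear2}
\Cy[\chi]\big(g(\lambda|\cdot|^2)\big)\ge[1-cU(\lambda)]\,U(y\lambda)-yU(\lambda).
\end{equation}
\end{lm}

\begin{proof}
Write $1-g(|\vb|^2)=\int e^{i\etab\cdot\vb}\gamma(\etab)\ud\etab$, where $\gamma$ is a real, radial Schwartz function with integral $1$. Put $u:=1-\hat\chi$ and $\xib:=\sqrt\lambda\,\etab$. Then $U(\lambda)=\int u(\xib)\gamma(\etab)\ud\etab$ and, by (\ref{eq:bobylev}),
\[
\Cy[\chi]\big(g(\lambda|\cdot|^2)\big)=\int\big\langle u(\xib_-)+u(\xib_+)-u(\xib)-u(\xib_+)u(\xib_-)\big\rangle\gamma(\etab)\ud\etab .
\]
Let $\etab$ be uniform on a sphere centred at the origin and, given $\etab$, let $\eb$ be uniform on the orthogonal circle. The directions of $\xib_+$ and $\xib_-$ then form an orthonormal pair with a rotation-invariant law, which must be the law of the first two columns of a Haar orthogonal matrix.

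Each direction is therefore uniform, so the three linear terms give the square bracket in (\ref{eq:linear}). Also, the law of $(\xib_+,\xib_-)$ is unchanged if the sign of either vector is reversed. In the product term, each factor $u$ can thus be replaced with its even part $\mathrm{Re}\,u$. From $1-\cos x\le2(1\wedge x^2)$ and $g(s)\ge g(1)(1\wedge s)$, where $g(1)>0$, one gets
\[
0\le\mathrm{Re}\,u(\xib_-)\le\frac{2(1+|\etab|^2)}{g(1)}U(y\lambda),\qquad
0\le\mathrm{Re}\,u(\xib_+)\le\frac{2(1+|\etab|^2)}{g(1)}U(\lambda).
\]
This proves (\ref{eq:linear}) with $c:=4g(1)^{-2}\int(1+|\etab|^2)^2|\gamma(\etab)|\ud\etab$. Finally $U\in\G$, so $U((1-y)\lambda)\ge(1-y)U(\lambda)$, which gives (\ref{eq:linear2}).
\end{proof}

Two choices of $g$ will be used, with constants $c_0$ and $c_1$. The first is $g_0(s):=1-e^{-s/2}$, for which
\begin{equation}\label{eq:g0}
\tfrac13(1\wedge s)\le g_0(s)\le1\wedge s .
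\end{equation}
The second is a fixed smooth $g_1\in\G$ with $g_1(s)=s$ near $0$ and $g_1(s)=1$ for large $s$. The function $g_1(\lambda|\cdot|^2)$ differs by a constant from an element of $\Cc$, so it can be inserted in (\ref{eq:def}).

\begin{lm}\label{lm:apriori}
Let $m<+\infty$. Every weak solution on $[0,T]$ satisfies
\begin{equation}\label{eq:apriori}
\int_0^T\!\!\iint(1\wedge y|\vb|^2)\mu_t(\ud\vb)\beta(\ud y)\ud t<+\infty .
\end{equation}
Moreover, for every smooth bounded $\psi$ with bounded Hessian and every $t\in[0,T]$,
\begin{equation}\label{eq:integral}
\int\psi\,\ud\mu_t-\int\psi\,\ud\mu_0=\int_0^t\!\!\int\Cy[\mu_\tau](\psi)\beta(\ud y)\ud\tau ,
\end{equation}
and the integral converges absolutely.
\end{lm}

\begin{proof}
Put $U_t(\lambda):=\int g_1(\lambda|\vb|^2)\mu_t(\ud\vb)\in[0,1]$. The family $\{\mu_t\}_{t\le T}$ is weakly compact, hence tight. So there is $\lambda>0$ such that $c_1U_t(\lambda)\le1/2$ for all $t\le T$. By (\ref{eq:def}), (\ref{eq:linear2}) and monotone convergence,
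\[
1\ge U_T(\lambda)-U_0(\lambda)\ge\frac12\int_0^T\!\!\int U_t(y\lambda)\beta(\ud y)\ud t-mT .
\]
Since $g_1(\lambda s)\ge g_1(\lambda)(1\wedge s)$, this proves (\ref{eq:apriori}). Now (\ref{eq:Cbound}) and dominated convergence give (\ref{eq:integral}) for $\psi\in\Cc$. For general $\psi$, apply this to $\psi_R$ and let $R\to+\infty$, noting that $\sup_RC_{\psi_R}<+\infty$.
\end{proof}

A solution in the sense of \cite[Definition 2]{dol} is weakly continuous and satisfies (\ref{eq:weak}) at every $t>0$, with a continuous derivative. Integrating (\ref{eq:linear2}) over $[\varepsilon,T]$ and letting $\varepsilon\downarrow0$ gives (\ref{eq:apriori}) for it as well. Hence it meets Definition \ref{defin:solution}.

For the next two lemmata, let $m<+\infty$ and let $\{\mu_t\}$ be any weak solution on $[0,T]$. Denote by $\tilde\mu_t$ the law of the difference of two independent vectors with law $\mu_t$. Its Fourier transform is $\rho_t:=|\hat\mu_t|^2$. With $\Zb$ a standard Gaussian vector in $\rthree$, put
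\begin{gather*}
V_t(\lambda):=\int g_0(\lambda|\zb|^2)\tilde\mu_t(\ud\zb)=1-\E[\rho_t(\sqrt\lambda\,\Zb)],\\
k_t(\lambda):=\int V_t(y\lambda)\beta(\ud y),\qquad K(\lambda):=\int_0^Tk_t(\lambda)\ud t .
\end{gather*}
These functions are non-decreasing in $\lambda$, and $V_t\in\G$. By (\ref{eq:concave}) and (\ref{eq:apriori}), $k_t(\lambda)\le(1\vee\lambda)k_t(1)$ and $K(\lambda)<+\infty$.

\begin{lm}\label{lm:lower}
For all $0\le\tau\le t\le T$ and $\lambda>0$,
\begin{equation}\label{eq:lower}
P_{t-\tau}V_\tau(\lambda)\le e^{c_0K(\lambda)}\,V_t(\lambda).
\end{equation}
\end{lm}

\begin{proof}
By (\ref{eq:integral}), $t\mapsto\hat\mu_t(\xib)$ is absolutely continuous, with derivative $\int\Cy[\mu_t](e_{\xib})\beta(\ud y)$. Any complex numbers $p,p'$ satisfy $2\,\mathrm{Re}[\bar p(p'-p)]\le|p'|^2-|p|^2$. Taking $p=\hat\mu_t(\xib)$ and $p'=\hat\mu_t(\xib_+)\hat\mu_t(\xib_-)$ gives, for a.e. $t$,
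\begin{equation}\label{eq:sub}
\partial_t\rho_t(\xib)\le\int\big[\langle\rho_t(\xib_+)\rho_t(\xib_-)\rangle-\rho_t(\xib)\big]\beta(\ud y)=\int\Cy[\tilde\mu_t](e_{\xib})\beta(\ud y).
\end{equation}
By Lemma \ref{lm:basic}a) and (\ref{eq:g0}), both $|\partial_t\rho_t(\xib)|$ and $\int|\Cy[\tilde\mu_t](e_{\xib})|\beta(\ud y)$ are at most a constant times $(1+|\xib|^2)k_t(1)$. One may therefore put $\xib=\sqrt s\,\Zb$ and take expectations. It follows that $t\mapsto V_t(s)$ is absolutely continuous and, by (\ref{eq:linear}), that
\begin{align*}
\partial_tV_t(s)&\ge\int\Cy[\tilde\mu_t]\big(g_0(s|\cdot|^2)\big)\beta(\ud y)\\
&\ge\int\big[V_t(ys)+V_t((1-y)s)-V_t(s)\big]\beta(\ud y)-c_0k_t(s)V_t(s)
\end{align*}
for a.e. $t$. The last square bracket is non-negative, since $V_t$ is subadditive. Hence $\beta$ can be replaced there with $\beta_n$, and for $s\le\lambda$
\[
\partial_tV_t(s)\ge(J_n-B_n)V_t(s)-c_0k_t(\lambda)V_t(s).
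\]
Thus $D_r(s):=V_{\tau+r}(s)\exp\{c_0\int_\tau^{\tau+r}k_u(\lambda)\ud u\}$ satisfies the reversed hypothesis of Lemma \ref{lm:comparison} on $[0,T-\tau]\times[0,\lambda]$, with $S=0$. Consequently $P^n_{t-\tau}V_\tau(\lambda)\le e^{c_0K(\lambda)}V_t(\lambda)$, and (\ref{eq:monotone}) completes the proof.
\end{proof}

The last lemma bounds $K(1)$ in terms of the concentration at the final time alone. It exploits the damping caused by $1-\rho_t(\xib_-)$, as the coercivity estimates of \cite{advw} do. Put
\[
H_t:=1-V_t(1)=\iint e^{-|\vb-\wb|^2/2}\mu_t(\ud\vb)\mu_t(\ud\wb)>0 .
\]

\begin{lm}\label{lm:concentration}
$K(1)\le36\,e^{8mT}H_T^{-2}$.
\end{lm}

\begin{proof}
If $N$ is a standard Gaussian number, then, for all $r,\varepsilon>0$,
\begin{equation}\label{eq:anti}
\Prob\big[1-\cos(rN)\le\varepsilon^2(1\wedge r^2)\big]\le3\varepsilon .
\end{equation}
Indeed, on this event $rN$ lies within $\pi\varepsilon(1\wedge r)/\sqrt2$ of $2\pi\mathbb Z$. By unimodality, the density of $rN$ modulo $2\pi$ is at most $(r\sqrt{2\pi})^{-1}+(2\pi)^{-1}\le0.6/(1\wedge r)$, and $0.6\sqrt2\,\pi<3$.

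Fix $t$ and $y$, and let $\Zb_\pm$ be the random vectors obtained from $\xib=\Zb$ and a uniform $\eb$. By rotation invariance, $\Zb_+$ has the law of $\sqrt{1-y}\,\Zb$ and $\Zb_-$ has the law of $\sqrt y\,\Zb$. The density of $\Zb_+$ is at most $(1-y)^{-3/2}\le1+4y$ times that of $\Zb$. Since $0\le\rho_t\le1$,
\[
H_t\le1-V_t(1-y)=\E[\rho_t(\Zb_+)]\le(1+4y)H_t .
\]
For $\zb\ne\mathbf0$, apply (\ref{eq:anti}) with $r=\sqrt y\,|\zb|$ and $\varepsilon=H_t/6$ to obtain
\[
\E\big[\rho_t(\Zb_+)\{1-\cos(\Zb_-\cdot\zb)\}\big]\ge\varepsilon^2(1\wedge y|\zb|^2)(H_t-3\varepsilon)=\frac{H_t^3}{72}(1\wedge y|\zb|^2).
\]
Integration with respect to $\tilde\mu_t(\ud\zb)$ gives $\E[\rho_t(\Zb_+)\{1-\rho_t(\Zb_-)\}]\ge H_t^3V_t(y)/72$. Hence
\[
\E[\rho_t(\Zb_+)\rho_t(\Zb_-)]-H_t\le4yH_t-\frac{H_t^3}{72}V_t(y).
\]
By (\ref{eq:sub}), $H_t'\le4mH_t-H_t^3k_t(1)/72$ for a.e. $t$. Since $H$ is positive and absolutely continuous, $(e^{8mt}H_t^{-2})'\ge k_t(1)/36$, and it remains to integrate over $[0,T]$.
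\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (necessity and uniqueness)}

Let $\{\mu_t\}$ be a weak solution on $[0,T]$. By (\ref{eq:g0}) and Lemma \ref{lm:lower},
\begin{equation}\label{eq:necessity}
\widetilde M(T):=\iint W_T(|\vb-\wb|^2)\mu_0(\ud\vb)\mu_0(\ud\wb)\le3P_TV_0(1)\le3e^{c_0K(1)}<+\infty .
\end{equation}
Whenever $\widetilde M(T)$ is finite, $\int W_T(|\vb-\wb|^2)\mu_0(\ud\vb)$ is finite for some $\wb$, and then $M(T)<+\infty$ by (\ref{eq:concave}). This proves the necessity in i).

For uniqueness, the kernel is split into a summable part and a remainder, as in \cite{tovil,caka}. The remainder will be controlled by Lemma \ref{lm:lower} instead of a moment assumption. Put $d_t:=\hat\mu_t-\hat\mu^n_t$ and $D_t(s):=\sup_{|\xib|^2=s}|d_t(\xib)|$. The function $D$ is continuous, bounded by $2$, and zero at $t=0$. For a.e. $t$,
\begin{align*}
\partial_td_t(\xib)+B_nd_t(\xib)={}&\int\big\langle\hat\mu_t(\xib_+)\hat\mu_t(\xib_-)-\hat\mu^n_t(\xib_+)\hat\mu^n_t(\xib_-)\big\rangle\beta_n(\ud y)\\
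&+\int\Cy[\mu_t](e_{\xib})(\beta-\beta_n)(\ud y).
\end{align*}
If $|\xib|^2=s$, the first integral has modulus at most $J_nD_t(s)$. By the first bound in Lemma \ref{lm:basic}a) and by (\ref{eq:g0}), the second has modulus at most
\[
S_t(s):=6\int V_t(ys)(\beta-\beta_n)(\ud y).
\]
The operators $P^n_t$ commute with dilations of $s$. Lemma \ref{lm:comparison}, (\ref{eq:monotone}) and Lemma \ref{lm:lower} therefore give
\[
D_t(s)\le6\int_0^t\!\!\int P_{t-\tau}V_\tau(ys)(\beta-\beta_n)(\ud y)\ud\tau
\le6te^{c_0K(s)}\int V_t(ys)(\beta-\beta_n)(\ud y).
\]
For a.e. $t$ one has $k_t(1)<+\infty$. For such $t$, the last integral tends to zero as $n\to\infty$ for every $s$, so $\mu^n_t\Rightarrow\mu_t$. The approximations depend only on $\mu_0$ and $\{b_n\}$. Hence two weak solutions with the same datum agree for a.e. $t$ and, by weak continuity, on all of $[0,T]$.

\subsection{Proof of Theorem \ref{thm:main} (existence and conservation laws)}

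Assume $M(T)<+\infty$, and put
\[
A^n_t(s):=\int(1\wedge s|\vb|^2)\mu^n_t(\ud\vb),\qquad \bar A_t(s):=\int W_t(s|\vb|^2)\mu_0(\ud\vb).
\]
The function $A_0:=A^n_0$ belongs to $\G$, and $\bar A_t=P_tA_0$. Since $\langle|\vb+\hb|^2\rangle=(1-y)|\vb|^2+y|\wb|^2$, Jensen's inequality and subadditivity give
\[
\langle1\wedge s|\vb+\hb|^2\rangle\le\big(1\wedge(1-y)s|\vb|^2\big)+\big(1\wedge ys|\wb|^2\big).
\]
The same holds for $\wb-\hb$, with $\vb$ and $\wb$ exchanged. Hence $\partial_tA^n_t\le(J_n-B_n)A^n_t$, and Lemma \ref{lm:comparison} yields
\begin{equation}\label{eq:upper}
A^n_t\le P^n_tA_0\le\bar A_t\le\bar A_T\qquad(0\le t\le T).
\end{equation}
In particular $\mu^n_t\{|\vb|\ge R\}\le\bar A_T(R^{-2})$, which tends to zero as $R\to+\infty$ by dominated convergence. So the family $\{\mu^n_t:n\ge1,\ t\le T\}$ is tight.

Next, $P^n_tA_0\in\G$ and $P^n_tA_0(1)\le M(T)$ for $t\le T$. By (\ref{eq:concave}),
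\[
\frac{\ud}{\ud t}P^n_tA_0(1)=(J_n-B_n)P^n_tA_0(1)\ge\int P^n_tA_0(y)\beta_n(\ud y)-mM(T).
\]
Integrating over $[0,T]$ and letting $n\to\infty$ gives, by monotone convergence,
\begin{equation}\label{eq:dominant}
\int_0^T\!\!\int\bar A_t(y)\beta(\ud y)\ud t\le(1+mT)M(T).
\end{equation}
On the other hand, (\ref{eq:Cbound}) and (\ref{eq:upper}) show that
\begin{equation}\label{eq:dominated}
|\Cy[\mu^n_t](\psi)|\le C_\psi\bar A_t(y)\qquad(\psi\in\Cc).
\end{equation}
The functions $t\mapsto\int\psi\,\ud\mu^n_t$ are therefore equicontinuous on $[0,T]$. Apply the Ascoli--Arzel\`a theorem to a countable, uniformly dense subset of $\Cc$, and use tightness. Every subsequence then has a further subsequence along which $\mu^n_t\Rightarrow\mu_t$ for all $t\le T$, the limit being a weakly continuous family of p.m.'s.

Along this subsequence, $\Cy[\mu^n_t](\psi)\to\Cy[\mu_t](\psi)$ for every $(t,y)$, because $\Delta_y\psi$ is bounded and continuous. Also, $\ud\beta_n/\ud\beta\uparrow1$ holds $\beta$-a.e. By (\ref{eq:dominant}) and (\ref{eq:dominated}), dominated convergence applies to the integrated equation for $\mu^n$. The limit satisfies (\ref{eq:integral}) for $\psi\in\Cc$, with an absolutely convergent integral, so it is a weak solution. By uniqueness, the whole sequence converges. This proves i) and the first part of ii).

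Suppose that $\mu_0$ has finite energy. Then (\ref{eq:upper}) gives $\int(1\wedge s|\vb|^2)\ud\mu_t\le s\int|\vb|^2\ud\mu_0$. Dividing by $s$ and letting $s\downarrow0$ shows that the energy is bounded on $[0,T]$. By Lemma \ref{lm:basic}b), (\ref{eq:integral}) extends to $\psi(\vb)=v_i$ and $\psi(\vb)=|\vb|^2$, for which $\Delta_y\psi=0$. Momentum and energy are thus conserved.

Suppose instead that $\mu_0$ has infinite energy. Then so has $\tilde\mu_0$. For $\lambda\le1$, Lemma \ref{lm:lower} gives $V_0(\lambda)\le P_tV_0(\lambda)\le e^{c_0K(1)}V_t(\lambda)$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ shows that $\tilde\mu_t$, and hence $\mu_t$, has infinite energy.

\subsection{Proof of Theorem \ref{thm:main} (escape of the mass)}

For any weak solution on $[0,T]$, (\ref{eq:necessity}) and Lemma \ref{lm:concentration} give
\begin{equation}\label{eq:escape}
\widetilde M(T)\le3\exp\big\{36c_0e^{8mT}H_T^{-2}\big\},\qquad\text{while}\qquad Q_R(\mu_T)^2\le e^{2R^2}H_T .
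\end{equation}
Let $M(T)=+\infty$, so that $\widetilde M(T)=+\infty$. The family $\{\mu^n_t\}$ is a weak solution for the kernel $b_n$, and $m_n\le m$. The corresponding quantities $\widetilde M^n(T)$ increase to $\widetilde M(T)$, by (\ref{eq:monotone}). Hence (\ref{eq:escape}) forces $H^n_T\to0$, and so $Q_R(\mu^n_T)\to0$.

If $M(t)<+\infty$ for all $t<T$, apply (\ref{eq:escape}) on $[0,t]$. As $t\uparrow T$, one has $\sigma_t\uparrow\sigma_T$ almost surely, so $\widetilde M(t)\uparrow+\infty$. Therefore $H_t\to0$ and $Q_R(\mu_t)\to0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rigid}}

A Maxwellian $\chi$ satisfies $\hat\chi(\xib_+)\hat\chi(\xib_-)=\hat\chi(\xib)$. By (\ref{eq:bobylev}) and Fourier inversion, $\Cy[\chi](\psi)=0$ for all $\psi\in\Cc$, so $\chi$ is a stationary solution. Conversely, let $\{\mu_t\}$ be a weak solution on $[0,T]$. It suffices to prove that $\mu_t$ is a Maxwellian for a.e. $t$, since (\ref{eq:def}) then gives $\mu_t\equiv\mu_0$.

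Here $m_n\to+\infty$. For large $n$, $\kappa_n(\ud y):=y\beta_n(\ud y)/m_n$ is a p.m. Dividing by $m_n$ in (\ref{eq:def}) shows that, for every interval $I\subset[0,T]$ and every $\psi\in\Cc$,
\begin{equation}\label{eq:stationary}
\lim_{n\to\infty}\int_I\int y^{-1}\Cy[\mu_t](\psi)\kappa_n(\ud y)\ud t=0 .
\end{equation}

\emph{The energy is bounded.} Put $U_t(\lambda):=\int g_1(\lambda|\vb|^2)\mu_t(\ud\vb)$. By tightness, there is $\lambda_0>0$ with $c_1U_t(\lambda_0)\le1/4$ for all $t\le T$. Since $y\le1/2$, concavity gives $U_t(y\lambda)\ge2yU_t(\lambda/2)$. For $\lambda\le\lambda_0$, (\ref{eq:linear2}) then implies
\[
y^{-1}\Cy[\mu_t]\big(g_1(\lambda|\cdot|^2)\big)\ge2[1-c_1U_t(\lambda)]U_t(\lambda/2)-U_t(\lambda).
\]
The right-hand side is continuous in $t$ and independent of $y$. By (\ref{eq:stationary}), it is non-positive for every $t$. The numbers $u_j:=U_t(2^{-j}\lambda_0)$ thus satisfy $2u_{j+1}\le u_j/(1-c_1u_j)$. This gives first $c_1u_j\le\frac14(2/3)^j$, and then
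\[
2^ju_j\le\prod_{i\ge0}\Big[1-\tfrac14\big(\tfrac23\big)^i\Big]^{-1}<+\infty .
\]
As $2^ju_j\uparrow\lambda_0\int|\vb|^2\ud\mu_t$, the energy is bounded on $[0,T]$. The error term in Lemma \ref{lm:basic}b) is now small uniformly in $n$, so (\ref{eq:stationary}) extends to every smooth $\psi$ with bounded Hessian.

\emph{The covariance is scalar.} For $\psi(\vb)=(\ab\cdot\vb)^2$ with $\ab\in S^2$, and $\zb=\wb-\vb$,
\[
\Delta_y\psi(\vb,\wb)=\langle(\ab\cdot\hb)^2\rangle-y(\ab\cdot\zb)^2=\tfrac12y(1-y)\big[|\zb|^2-3(\ab\cdot\zb)^2\big].
\]
Since $\int(1-y)\kappa_n(\ud y)\ge1/2$, (\ref{eq:stationary}) gives $\int[|\zb|^2-3(\ab\cdot\zb)^2]\tilde\mu_t(\ud\zb)=0$ for a.e. $t$. Letting $\ab$ range over a countable dense set shows that, for a.e. $t$, the covariance matrix of $\mu_t$ is a multiple of the identity.

\emph{The law is Gaussian.} By (\ref{eq:taylor}) and dominated convergence, $F_t(y,\xib):=y^{-1}\Cy[\mu_t](e_{\xib})$ extends to a continuous function of $(y,\xib)\in[0,1/2]\times\rthree$. It is bounded by $C|\xib|^2$, uniformly in $t$ and $y$. Let $\kappa$ be a weak limit point of $\{\kappa_n\}$ on $[0,1/2]$. Apply (\ref{eq:stationary}) to a countable dense set of $\xib$ and use continuity. For a.e. $t$, this gives
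\begin{equation}\label{eq:Fzero}
\int F_t(y,\xib)\kappa(\ud y)=0\qquad\text{for all }\xib\in\rthree .
\end{equation}
Fix $t$ such that (\ref{eq:Fzero}) holds and the covariance matrix of $\mu_t$ is $\theta\,\mathrm{Id}$. If $\theta=0$, then $\mu_t$ is a point mass. If $\theta>0$, the conclusion follows from a maximum argument in the Fourier metric of \cite{tovil}.

Let $\chi$ be the Maxwellian with the same mean and covariance as $\mu_t$, and put $d:=\hat\mu_t-\hat\chi$. The ratio $|d(\xib)|/|\xib|^2$ tends to zero at the origin and at infinity. If $d\not\equiv0$, it attains a maximum $\Lambda>0$ at some $\xib\ne\mathbf0$. At that point,
\[
yF_t(y,\xib)=\big\langle d(\xib_+)\hat\mu_t(\xib_-)+\hat\chi(\xib_+)d(\xib_-)\big\rangle-d(\xib),
\]
and $|\hat\chi(\xib_+)|\le e^{-\theta|\xib|^2/4}$. Hence, for $0<y\le1/2$,
\[
\mathrm{Re}\Big[\frac{\overline{d(\xib)}}{|d(\xib)|}F_t(y,\xib)\Big]\le\frac{\Lambda|\xib|^2}{y}\Big[(1-y)+ye^{-\theta|\xib|^2/4}-1\Big]=-\Lambda|\xib|^2\big(1-e^{-\theta|\xib|^2/4}\big).
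\]
This strictly negative bound extends to $y=0$ by continuity, and contradicts (\ref{eq:Fzero}). Therefore $\mu_t=\chi$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:explicit}}

In all four cases $\int_0^1x^2b(x)\ud x<+\infty$. By Theorem \ref{thm:main}, it is enough to find the behaviour of $W_t$ at infinity. By (\ref{eq:Pi}), $\Pi=\Pi^{(1)}+\Pi^{(2)}$. Here $\Pi^{(1)}$ is the image of $x^2b(x)\ud x$ under $-\log x^2$, and $\Pi^{(2)}$ is the image of $(1-x^2)b(x)\ud x$ under $-\log(1-x^2)$, with $0<x<1$. The symbol $\asymp$ means that the ratio lies between two positive constants, which may depend on $b$ and on the time.

\emph{Case} i). Put $a:=\nu/2$, $c:=b_0/2$ and $\Pi^0(\ud z):=ce^{-(1-a)z}\ud z$. This is the measure $\Pi^{(1)}$ of the kernel $b_0x^{-1-\nu}$. At time $T$, the associated compound Poisson process $\sigma^0$ has the law
\[
e^{-cT/(1-a)}\big[\delta_0(\ud z)+e^{-(1-a)z}\phi(z)\ud z\big],\qquad
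\phi(z):=\sum_{k\ge1}\frac{(cT)^kz^{k-1}}{k!(k-1)!}=\sqrt{\frac{cT}z}\,I_1\big(2\sqrt{cTz}\big).
\]
The function $\phi$ is positive and increasing. The modified Bessel function satisfies $I_1(x)\sim e^x/\sqrt{2\pi x}$ at infinity, so $\phi(z)\asymp(1+z)^{-3/4}e^{2\sqrt{cTz}}$ on $[0,+\infty)$. In particular, $\phi(\ell+u)\le C\phi(\ell)e^{2\sqrt{cTu}}$ for $\ell,u\ge0$. Thus $W^0(s):=\E[e^{\sigma^0_T}\wedge s]$ satisfies, for $\ell\ge0$,
\begin{equation}\label{eq:W0}
W^0(e^\ell)=e^{-cT/(1-a)}\Big[1+e^{a\ell}\int_{-\ell}^{+\infty}\big(e^{au}\wedge e^{-(1-a)u}\big)\phi(\ell+u)\ud u\Big]\asymp e^{a\ell}\phi(\ell).
\end{equation}
Since $W^0(s)=s$ for $s\le1$, the function $s^{-a}W^0(s)$ is comparable on $(0,+\infty)$ with a non-decreasing one. Hence
\begin{equation}\label{eq:scaling}
W^0(se^{-z})\le C_1e^{-az}W^0(s)\qquad(s,z\ge0).
\end{equation}

It remains to show that $W_T\asymp W^0$. By the hypothesis,
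\[
\int\big(e^{(1-a)z}-1\big)|\Pi-\Pi^0|(\ud z)\le\int_0^1x^\nu|b(x)-b_0x^{-1-\nu}|\ud x+\int_0^1x^2b(x)\ud x<+\infty .
\]
Let $X$ and $Y$ be the values at time $T$ of driftless subordinators with L\'evy measures $(\Pi^0-\Pi)^+$ and $(\Pi-\Pi^0)^+$, independent of $\sigma$ and $\sigma^0$. Then $e^{(1-a)X}$ and $e^{(1-a)Y}$ are integrable, and $\sigma_T+X$ has the same law as $\sigma^0_T+Y$. By (\ref{eq:scaling}), for all $s\ge0$,
\[
W_T(s)\le\E[e^{\sigma^0_T+Y}\wedge s]=\E[e^YW^0(se^{-Y})]\le C_2W^0(s).
\]
Using this bound and (\ref{eq:scaling}) again, one finds for every $L>0$
\[
W^0(s)\le\E[e^XW_T(se^{-X})]\le e^LW_T(s)+C_1C_2\,\E\big[e^{(1-a)X}\mathbf 1\{X>L\}\big]W^0(s).
\]
For large $L$ the last coefficient is at most $1/2$, so $W_T\asymp W^0$. Taking $\ell=2\log|\vb|$ in (\ref{eq:W0}) gives (\ref{eq:power}).

\emph{Case} ii). Given $\varepsilon\in(0,b_0)$, the kernel lies between two kernels which equal $(b_0\pm\varepsilon)x^{-1-\nu}$ near $0$ and $b$ elsewhere. Case i) applies to both, and $W_t$ is monotone in the kernel. Therefore, for each $t>0$,
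\[
\log W_t(r^2)=\nu\log r+(2+o(1))\sqrt{b_0t\log r}\qquad(r\to+\infty).
\]
The error term is absorbed by an arbitrarily small change of $t$, which gives the formula for $T^*$.

\emph{Case} iii). Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{bgt} contains the following statement. If $F$ is non-decreasing on $[0,+\infty)$, $F(0)=0$ and $\log\int_0^{\infty}e^{-rL}\ud F(L)\sim Ar^{-k}$ as $r\downarrow0$, with $A,k>0$, then
\[
\log F(L)\sim(1+1/k)(kAL^k)^{1/(k+1)}\qquad(L\to+\infty).
\]
Take $F(L):=W_t(e^{2L})-1$ with $t>0$. For $s\ge1$,
\begin{equation}\label{eq:tail}
W_t(s)=1+\int_1^s\Prob[\sigma_t>\log u]\ud u .
\end{equation}
Hence $\int_0^\infty e^{-rL}\ud F(L)=(\E[e^{(1-r/2)\sigma_t}]-1)/(1-r/2)$ for $0<r<2$. Moreover, as $r\downarrow0$,
\[
\log\E[e^{(1-r/2)\sigma_t}]=t\int_0^1\big[x^r+(1-x^2)^{r/2}-1\big]b(x)\ud x\sim\Gamma(p+1)\,b_0t\,r^{-p-1}.
\]
The theorem applies with $k=p+1$ and $kA=\Gamma(p+2)b_0t$, and the conclusion follows as in case ii).

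\emph{Case} iv). As $z\to+\infty$,
\[
\Pi((z,+\infty))=\int_0^{e^{-z/2}}x^2b(x)\ud x+O(e^{-z})\sim\frac{2^pb_0}p\,z^{-p}.
\]
When the L\'evy measure of a subordinator has a regularly varying tail of negative index, $\Prob[\sigma_t>z]\sim t\,\Pi((z,+\infty))$ for every $t>0$ \cite{egv}. By (\ref{eq:tail}), $W_t(s)\asymp s(\log s)^{-p}$ for large $s$. So the finiteness of $M(t)$ does not depend on $t>0$, and is equivalent to the stated condition. \hfill$\square$

\end{document}
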